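\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\title{Competing synapses beyond mean field: two emergent timescales and an optimal contrast for memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain of competing weak and strong synapses has been proposed as a basis for learning and forgetting. Mean-field theory predicts that its memory is best when the two types differ as much as possible. Here we treat the chain itself, updated in parallel, with no closure approximation. We prove that it freezes, and stops learning, whenever the firing odds of the two types differ by a factor of three or more. For sparse firing this factor is sharp: below it a mixed state persists for all time, and we obtain that state and the whole forgetting curve exactly. The forgetting time is of the order of the square of the mean-field one, and it diverges at odds ratio three, which is therefore the true optimum. The chain also develops separate fast and slow processes, which give spontaneous recovery and savings.
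\end{abstract}

\section*{Introduction}

Learning systems have to respond quickly and forget slowly, and many models reconcile these demands by using several timescales \cite{fusi,smith}. In the motor adaptation model of Smith, Ghazizadeh and Shadmehr \cite{smith}, one fast and one slow process account for savings and for the spontaneous recovery of a memory that seemed to be erased. The two processes are postulated there.

Mahajan and Mehta \cite{mm} sought a microscopic basis for this picture. Adapting a model of competitive learning \cite{ml}, they considered a chain of binary synapses, in which a neuron fires with probability $p_+$ or $p_-$ according to whether it is fed by a strong or a weak synapse. A synapse with neighbors of different types adopts the type whose neuron alone has fired. Their mean-field analysis gives a stable mixed state for all $p_\pm$, and a forgetting time that grows without bound as $p_+\to1$ and $p_-\to0$. Their main conclusion is that this corner is optimal for memory.

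Later work on the model has stayed within mean field. Bhat, Mahajan and Mehta \cite{bmm} studied further protocols, and left the exact model, with the correlations needed for history-dependent effects, to future work. Luck and Mehta \cite{lm} added Hebbian and spontaneous plasticity on a fully connected network, and found power-law forgetting at critical and tricritical points. In all these studies there is one collective variable.

Related chains occur in statistical physics. The continuous-time version of the rule is the XOR-Fredrickson--Andersen model. It conserves domain walls, and its equilibrium states and diffusive behavior are known (see \cite{causer} and references there). In other automata, simulations show that simultaneous updates can create walls and cause absorbing transitions \cite{rvm,fates}. Our strategy, a reaction-diffusion limit followed by a block construction, is that of \cite{dfl,dn}. Those results assume stirring by independent exchanges and do not apply here, so we prove what we need. We borrow the entropy argument of Holley \cite{holley}, its use for local equilibrium \cite{fhu}, and the $H^{-1}$ method \cite{cy}.

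We keep the discrete time of ref.~\cite{mm} and remove the mean-field approximation. The next section first shows that the proposed optimum lies in a frozen phase. It then solves the chain for sparse firing, and finally applies the solution to learning and forgetting. The central formula is eq.~(\ref{exact}), which replaces the fixed point and the forgetting time of ref.~\cite{mm}. We end by discussing the scope of the results.

\section*{Model and Analysis}

The synapses are $\sigma_i\in\{+,-\}$, $i\in\mathbb Z$, with $+$ meaning strong. Synapse $i$ is \emph{active} if $A_i=\one[\sigma_{i-1}\ne\sigma_{i+1}]$ equals one. At each step all active synapses are updated independently: a weak one becomes strong with probability $a$, and a strong one becomes weak with probability $b$, where
\[
a=p_+(1-p_-),\qquad b=p_-(1-p_+),\qquad 0<p_\pm<1 .
\]
Thus $a/b$ is the ratio of the firing odds. We call $\kappa=(a-b)/(a+b)$ the \emph{contrast}.

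The map of ref.~\cite{mm} for the strong fraction $f_+$ is exactly one step of this chain from a product state. Iterating it, and so discarding correlations, gives
\begin{equation}\label{mf}
f^*_{\rm MF}=\frac{1+\kappa}{2},\qquad
\tau_{\rm MF}=\frac{2}{(a+b)(1-\kappa^2)} .
\end{equation}
The chain has four frozen states, which have no active synapse: all strong, all weak, and the two alternating states. A \emph{domain} is a maximal run of equal synapses.

\paragraph{Freezing at large contrast.}
Our first result needs no small parameter.

\begin{theorem}\label{freeze}
Let $a\ge3b$. From any initial state, almost surely every synapse changes only finitely often. If the initial state contains arbitrarily long strong runs, as a nondegenerate product state almost surely does, the limit is the all-strong state. The same holds with the types exchanged when $b\ge3a$.
\end{theorem}

\begin{proof}
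Give a weak domain of length $\ell$ the cost
\[
u(1)=1+\eta,\qquad u(\ell)=1+d(\ell-2)\quad(\ell\ge2),
\]
where $0<d\le1/2$ and $0<\eta<1$. Then $u(\ell+\ell')\le u(\ell)+u(\ell')$, so mergers only lower the total cost and can be ignored in an upper bound. Each active strong synapse touches exactly one weak domain, to which we assign it.

The two strong neighbors of a weak domain flip with probabilities $b_L,b_R\in\{0,b\}$. Listing the outcomes gives the mean change in cost.
\begin{itemize}
\item For $\ell=1$ it is $0$, $-b\eta$ or $-b[(2-b)\eta-bd]$, according to whether none, one or both of the neighbors are active.
\item For $\ell=2$ it is $-a^2+2a(1-a)\eta+(b_L+b_R)[(1-a)^2d+a+a^2\eta]$.
\item For $\ell\ge3$ an end with neighbor probability $b'$ retreats with probability $a$, advances with probability $(1-a)b'$, and leaves a detached singleton with probability $ab'$. It contributes $-ad+(1-a)b'd+ab'(1+\eta)$. For $\ell=3$ there is an extra $a^2(d+\eta)$ from the retreat of both ends.
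\end{itemize}
Every domain with an active or assigned synapse therefore loses cost on average if
\begin{align*}
&\text{(i)}\quad (2-b)\eta>bd,\\
&\text{(ii)}\quad 2a(1-a)\eta+2b[(1-a)^2d+a+a^2\eta]<a^2,\\
&\text{(iii)}\quad ad-(1-a)bd-ab(1+\eta)-a^2(d+\eta)/2>0 .
\end{align*}
All three conditions become easier as $b$ decreases. The Cauchy--Schwarz inequality gives $\sqrt a+\sqrt b\le1$, so $a\ge3b$ implies $b<1/7$.

For $a\le3/7$ take $d=a(1+a)/2$ and $\eta=a^2/7$. At $b=a/3$ the conditions read $9a<5$, $6-6a+2a^2<7(1+a-a^2)$ and $17a<21$, and all hold.

For $a>3/7$ take $d=1/3$ and $\eta=1/30$, and set $b=1/7$. Condition (i) reads $13>10$. The left side of (ii), divided by $a^2$, decreases in $a$ and is below $0.94$ at $a=3/7$. The left side of (iii) is concave in $a$, exceeds $0.018$ at $a=3/7$, and equals $1/420$ at $a=1$.

The total cost is the sum of the local terms
\[
H_i=(1+\eta)\one[{+}{-}{+}]+\one[{+}{-}{-}]+d\,\one[{-}{-}{-}],
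\]
with the words read at $i-1,i,i+1$. Let $D_i$ be the conditional mean increment of $H_i$. It depends on $\sigma_{i-2},\dots,\sigma_{i+2}$, and $|D_i|\le2(A_{i-1}+A_i+A_{i+1})$. A domain accounts for at most four active synapses. Hence $\sum_iD_i\le-c\sum_iA_i$, with $c>0$, whenever finitely many synapses are active. (A half-infinite domain counts as a long one with a single end.)

For a general state, keep the synapses in $[m-2,n+2]$ and continue them with period two on each side. This creates no new activity, and gives
\[
\sum_{i=m}^nD_i\le-c\sum_{i=m}^nA_i+C(A_{m-1}+A_m+A_n+A_{n+1}).
\]
Now superpose intervals centered at $x$, using
\[
\psi_i=e^{-\theta|i-x|}=(1-e^{-\theta})\sum_{r\ge0}e^{-\theta r}\one[|i-x|\le r].
\]
For small $\theta$ we obtain $\sum\psi_iD_i\le-\frac c2\sum\psi_iA_i$.

So $W=\sum\psi_iH_i$ is a nonnegative supermartingale, and $\sum_t\E A_i(t)<\infty$ for every $i$. The chain therefore converges to a frozen state. Each frozen state other than the all-strong one has $W\ge de^{-\theta}$. By Fatou's lemma, such a limit has probability at most $e^\theta W(0)/d$. This tends to zero if $x$ is placed at the center of longer and longer strong runs.
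\end{proof}

Near the corner $p_+=1$, $p_-=0$ the mixed state of eq.~(\ref{mf}) thus does not exist. Moreover, whatever signal is applied to $p_\pm$, a synapse can change within $T$ steps only if an active one lies within distance $T$. The response to a signal of fixed duration therefore tends to zero as the chain ages.

\paragraph{The slow equation.}
We now set $a=\eps\alpha$ and $b=\eps\beta$, and let $\eps\to0$ with $\alpha,\beta$ tending to positive limits. This describes sparse firing, $p_\pm=O(\eps)$. It also describes arbitrary $p_\pm$ if each conversion is accepted only with probability $\eps$.

Put $x_i=i\sqrt\eps$ and $s=\eps^2t$. Let $\nabla$ and $\Delta$ be the forward difference and the Laplacian on this grid, divided by $\sqrt\eps$ and $\eps$ respectively. Write $\langle X,Y\rangle=\sqrt\eps\sum X_iY_i$, with norm $\|\cdot\|$.

Let $w_i=\one[\sigma_i\ne\sigma_{i+1}]$ mark a wall, and let $\xi_i$ indicate a flip of synapse $i$. Since $w_{i-1}+w_i=1$ at an active synapse,
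\[
w_i(t+1)-w_i(t)=J_i-J_{i+1}+G_i,
\]
where $J_i=(1-2w_i)\xi_i$ and $G_i=-2(1-2w_i)\xi_i\xi_{i+1}$. Their conditional means are $\eps(h_{i-1}-h_i)$ and $\eps^2g_i$, with
\begin{align*}
h_i&=-\alpha\one[{-}{-}]-\beta\one[{+}{+}],\\
g_i&=2\alpha\beta\big(\one[{+}{+}{-}{-}]+\one[{-}{-}{+}{+}]\big)-2\alpha^2\one[{+}{-}{-}{+}]-2\beta^2\one[{-}{+}{+}{-}].
\end{align*}
The words are centered on the bond $(i,i+1)$. With hats denoting centered variables, we have exactly
\begin{equation}\label{micro}
w(t+1)-w(t)=\eps^2(\Delta h+g)+M,\qquad M=-\sqrt\eps\,\nabla\hat J+\hat G .
\end{equation}
Given the past, the $\hat J_i$ are independent with variance $O(\eps)$, and the $\hat G_i$ are $1$-dependent with variance $O(\eps^2)$. For any $\psi$ determined by the past, it follows that
\begin{equation}\label{noise}
\operatorname{Var}\langle\psi,M\rangle\le C\eps^{5/2}(\|\psi\|^2+\|\nabla\psi\|^2).
\end{equation}
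If these norms are bounded, Doob's inequality shows that the noise accumulated over $O(\eps^{-2})$ steps tends to zero in probability, uniformly in time.

Walls thus move at rate $\eps$, but are created and destroyed at rate $\eps^2$. For $0\le\phi<\min(\alpha,\beta)$, consider the stationary two-state Markov law along the chain in which a strong domain continues with probability $\phi/\beta$ and a weak one with probability $\phi/\alpha$. Its mean domain lengths, wall density and strong fraction are
\begin{equation}\label{eos}
\ell_+=\frac{\beta}{\beta-\phi},\qquad \ell_-=\frac{\alpha}{\alpha-\phi},\qquad
\rho=\frac{2}{\ell_++\ell_-},\qquad f_+=\frac{\ell_+}{\ell_++\ell_-}.
\end{equation}
We call this law $\nu_\rho$. Differentiation gives
\begin{equation}\label{slope}
-\phi'(\rho)=\frac{(\ell_++\ell_-)^2}{2(\ell_+^2/\beta+\ell_-^2/\alpha)}\ge\frac{\min(\alpha,\beta)}2 ,
\end{equation}
and $\phi$ extends smoothly to $0\le\rho\le1$. The mean of $h$ under $\nu_\rho$ is $-\phi$. The three terms of $g$ have means $2\rho\phi^2$, $-\rho\phi(\alpha-\phi)$ and $-\rho\phi(\beta-\phi)$. So the mean of $g$ is
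\begin{equation}\label{F}
F(\rho)=\rho\,\phi\,(4\phi-\alpha-\beta).
\end{equation}
This vanishes at $\rho=0$ and $\rho=1$. It has an interior zero $\rho^*$, given by $\phi=(\alpha+\beta)/4$, exactly when $1/3<\alpha/\beta<3$.

A \emph{protocol} changes $(\alpha,\beta)$ at finitely many fixed values of $s$. The quantities $F$ and $\nu_\rho$ always refer to the current parameters.

\begin{theorem}\label{slow}
Start from independent synapses, each strong with probability $f_0\in(0,1)$, and apply any protocol. Let
\begin{equation}\label{ode}
\frac{d\rho}{ds}=F(\rho),\qquad\rho(0)=2f_0(1-f_0).
\end{equation}
\begin{itemize}
\item[(a)] As $\eps\to0$, the wall density $\E w_0(\lfloor s/\eps^2\rfloor)$ tends to $\rho(s)$. The law of the chain, averaged over any fixed window of $s$, tends weakly to the average of $\nu_{\rho(s)}$ over that window.
\item[(b)] If the final parameters satisfy $1/3<\alpha/\beta<3$, the convergence is uniform over all $s\ge0$, and over all windows of a given length. In particular, for small $\eps$ the chain does not freeze, and it has a stationary law that tends to $\nu_{\rho^*}$ as $\eps\to0$.
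\end{itemize}
\end{theorem}

The proof uses three lemmas. By symmetry we take $\alpha\ge\beta$ in them.

\paragraph{Local equilibrium.}
Let $\sigma^i$ be $\sigma$ with synapse $i$ flipped. For a local function $\Gamma$ put
\[
\mathcal L\Gamma=\sum_ic_i(\sigma)[\Gamma(\sigma^i)-\Gamma(\sigma)],\qquad
c_i=A_i\big(\alpha\one[\sigma_i=-]+\beta\one[\sigma_i=+]\big).
\]

\begin{lemma}\label{local}
Let $\mu$ be translation invariant, with $\mu(\mathcal L\Gamma)=0$ for all local $\Gamma$. Then $\mu$ is a mixture of the laws $\nu_\rho$, $0<\rho\le1$, and the two homogeneous states.
\end{lemma}

\begin{proof}
The product law $\pi$ with strong fraction $\alpha/(\alpha+\beta)$ satisfies detailed balance. Let $\mu_n,\pi_n$ be the marginals on $[-n,n]$. For $|i|<n$ set
\[
I_{n,i}=\sum_\sigma\Big(\sqrt{c_i(\sigma)\mu_n(\sigma)}-\sqrt{c_i(\sigma^i)\mu_n(\sigma^i)}\Big)^2 .
\]
Use $0=\mu(\mathcal L\log\zeta)\le\mu(\mathcal L\zeta/\zeta)$ with $\zeta=(\mu_n/\pi_n+\eta)^{1/2}$, and let $\eta\downarrow0$. Each interior site contributes $-I_{n,i}/2$. The two end sites contribute at most a constant, by Cauchy--Schwarz. Hence $\sum_iI_{n,i}\le C$.

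Taking marginals lowers $I$, so $I_{n,i}\ge I_{k,0}$ for $|i|\le n-k$. Letting $n\to\infty$ gives $I_{k,0}=0$ for all $k$. Thus $\mu$ obeys detailed balance.

Interior flips move walls as exclusion particles, and so connect all words with the same first letter and number of walls. Given these two data, $\mu_n$ therefore equals the conditioned $\pi_n$. Equivalently, the domain lengths are independent geometric variables with means $\ell_\pm$, conditioned on their sum being $2n+1$. We may choose $\phi$ so that this is also the mean of the sum.

If the wall fraction stays away from $0$ and $1$, the conditioning event has probability at least $c/\sqrt n$, by the local limit theorem. A fixed deviation of a word frequency from its value under $\nu_\rho$ has exponentially small probability. By Borel--Cantelli, the ergodic components of $\mu$ with $0<\rho<1$ are the $\nu_\rho$. Those with $\rho=0$ are homogeneous, and $\rho=1$ gives $\nu_1$.
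\end{proof}

\paragraph{The reaction-diffusion limit.}
Equations (\ref{micro}) and (\ref{F}) point to
\begin{equation}\label{pde}
\partial_s\rho=-\partial_x^2\phi(\rho)+F(\rho),
\end{equation}
which is uniformly parabolic by (\ref{slope}). We use the following standard facts \cite{lsu}. For measurable data $0\le\rho_0\le1$ there is a solution with values in $[0,1]$ that takes the data weakly. It is smooth for $s>0$, and its derivatives on $s\ge s_0>0$ are bounded independently of $\rho_0$. The comparison and strong maximum principles hold.

Fix $R\ge4$ and put $\omega(x)=e^{-|x|}\one[|x|\le R-1]$. Choose a smooth $\chi\ge0$ equal to $1/\cosh x$ for $|x|\le R-3$ and zero for $|x|\ge R-2$, with $\chi,|\chi'|,|\chi''|\le C\omega$. Let $B$ denote the average over $k$ consecutive sites. For a solution $\rho$ of (\ref{pde}) define
\[
r_i(t)=\rho(x_i,\eps^2t),\qquad v=Bw-r,\qquad Q=\|\chi v\|_{-1}^2,
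\]
where $\|X\|_{-1}^2=\langle X,(1-\Delta)^{-1}X\rangle$. For a test function $\psi$ supported in $|x|\le R-3$, we have $|\langle\psi,v\rangle|\le C_\psi\sqrt Q$.

\begin{lemma}\label{hydro}
Given $S,m,\eta>0$, the following holds for all large $R$. Let the synapses in $\Lambda=\{i:|x_i|\le R\}$ obey the rule, while the others evolve in any non-anticipating way. Suppose that $w(0)$ converges weakly, in probability, to a deterministic $\rho_0$ with $\int_{-1}^1\rho_0\ge m$. Let $\rho$ solve (\ref{pde}) with these data. Then, for any $s_1>0$,
\[
\max_tQ(t)+\eps^2\sum_t\|\chi v(t)\|^2\le\eta\qquad(s_1\le\eps^2t\le S)
\]
with probability tending to one as $\eps\to0$ and then $k\to\infty$.
\end{lemma}

\begin{proof}
Constants $C$ do not depend on $R$, $k$ or $\eps$.

\emph{Step 1: walls remain in $\Lambda$.} Let $\psi(x)=\psi_0(x/R)$, where $\psi_0\ge0$ is smooth, supported inside $(-1,1)$, and equal to one on $[-\frac12,\frac12]$. Since $g_i\ge-Cw_{i-1}$, eq.~(\ref{micro}) shows that the drift of $\langle\psi,w\rangle$ is at least $-C\eps^2(\langle\psi,w\rangle+1/R+o(1))$. By (\ref{noise}),
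\[
\langle\psi,w\rangle\ge me^{-CS}-1/R-o(1)
\]
for all $s\le S$, with probability tending to one. This is positive for large $R$.

\emph{Step 2: long weak domains are rare if $\alpha>\beta$.} Let $N=|\Lambda|$, which is of order $\eps^{-1/2}$, and fix $n\ge2$. Let $Z$ count the all-weak intervals in $\Lambda$ of length at least $n$, and let $Y$ count those of length exactly $n$.

An all-weak interval is lost with probability at least $a$ times the number of its ends that touch a strong synapse in $\Lambda$, minus $a^2$. An interval with exactly one strong synapse can become all weak only if that synapse is at an end, and then with probability at most $b$. With two or more strong synapses the probability is at most $b^2$.

So a weak run of length $\ell$ in $\Lambda$ contributes $-a(\ell-n+1)_++b(\ell-n+2)_+$ to the drift of $Z$ for each end that touches a strong synapse in $\Lambda$. The remaining terms total at most $(a^2+b^2)N^2$. Unless $\Lambda$ is all weak, each run has such an end, and the drift is at most
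\[
-(a-b)Y+\frac{2bN}{n-1}+(a^2+b^2)N^2 .
\]
When $\Lambda$ is all weak the drift is nonpositive, and by Step 1 this case has vanishing probability. Sum over $t\le S/\eps^2$ and use $0\le Z\le N^2$ and $\eps N\to0$. The time average of $\E Y/N$ is then at most $2\beta/[(\alpha-\beta)(n-1)]+o(1)$.

\emph{Step 3: replacement of $h$ and $g$.} Average the law of the chain over shifts in $\Lambda$ and over $t\le S/\eps^2$, and let $\mu$ be a limit point. It is translation invariant. The mean increment of a local $\Gamma$ is $\eps\mathcal L\Gamma+o(\eps)$, and these increments telescope, so $\mu(\mathcal L\Gamma)=0$.

Lemma \ref{local} therefore applies. The values of $h$ and $g$ in the all-strong state are $-\phi(0)$ and $F(0)$. The same is true in the all-weak state if $\alpha=\beta$, and Step 2 excludes that state if $\alpha>\beta$. Put
\[
\mathcal E=|Bh+\phi(Bw)|+|Bg-F(Bw)| .
\]
By the ergodic theorem, $\eps^2\sum_t\E\langle\omega,\mathcal E\rangle\to0$ as $\eps\to0$ and then $k\to\infty$.

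\emph{Step 4: the energy estimate.} Fix $s_0\in(0,s_1)$, and set $y=Bh+\phi(r)$ and $z=Bg-F(r)$. For $s\ge s_0$, on the support of $\chi$, the increment of $v$ is
\[
\delta v=\eps^2(\Delta y+z+o(1))+BM .
\]
By (\ref{slope}), $vy\ge\frac\beta2v^2-\mathcal E$, and $y^2+z^2\le C(v^2+\mathcal E)$. Let $P=(1-\Delta)^{-1}\chi v$, so that $Q=\|P\|^2+\|\nabla P\|^2$ and
\[
\delta Q=2\langle\chi P,\delta v\rangle+\|\chi\,\delta v\|_{-1}^2 .
\]
Summing by parts and using $\Delta P=P-\chi v$, we find
\begin{align*}
2\langle\chi P,\Delta y+z\rangle
&\le-2\langle\chi^2v,y\rangle+C\sqrt Q\,(\|\omega y\|+\|\omega z\|)\\
&\le-\tfrac\beta2\|\chi v\|^2+CQ+C\langle\omega,\mathcal E\rangle+Ce^{-2R}.
\end{align*}
The second line uses $\omega\le C\chi$ on $|x|\le R-3$. Since $Q$ is bounded, the martingale $\sum_t\langle\chi P,BM\rangle$ is negligible by (\ref{noise}).

For the quadratic term we use $\|\chi\nabla X\|_{-1}\le C\|\omega X\|$. The drift part of $\delta v$ contributes $O(\eps^3)$ per step. The noise contributes, in the mean, at most
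\[
C\,\E\big(\eps\|\omega B\hat J\|^2+\|\omega B\hat G\|^2\big)\le C\eps^2/k .
\]
Gronwall's inequality, applied path by path from $t_0=\lceil s_0/\eps^2\rceil$, now gives
\[
\max Q+\eps^2\sum\|\chi v\|^2\le Ce^{CS}\big(Q(t_0)+e^{-2R}+\mathcal R\big).
\]
Here $\mathcal R\to0$ in probability as $\eps\to0$ and then $k\to\infty$.

Finally, for each test function $\psi$, both $\langle\psi,w\rangle$ and $\int\psi\rho$ move by at most $C_\psi s_0+o(1)$ before time $s_0$. For bounded profiles on a bounded interval, finitely many such pairings control the $H^{-1}$ norm to any accuracy. So $Q(t_0)$ is as small as we like when $s_0$ is small. Choosing $R$ first and then $s_0$ proves the lemma.
\end{proof}

The next lemma is the hair-trigger effect of Aronson and Weinberger \cite{aw}, in the form we need.

\begin{lemma}\label{hair}
Let $\beta\le\alpha<3\beta$ and $\delta>0$. Then $\rho(x,s)\to\rho^*$ as $s\to\infty$, locally uniformly in $x$, and uniformly over data whose mean on $[-1,1]$ lies in $[\delta,1-\delta]$.
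\end{lemma}

\begin{proof}
This class of data is weakly compact. By the derivative bounds and the strong maximum principle, $\rho(\cdot,1)$ stays uniformly away from $0$ and $1$ on each bounded interval.

The variable $U=\beta-\phi(\rho)\in[0,\beta]$ obeys $\partial_sU=|\phi'|(\partial_x^2U+F)$. Here $F>0$ on $(0,U^*)$ and $F<0$ on $(U^*,\beta)$, with simple zeros at $0$ and $\beta$. For small $\lambda$, and then small $\eta$, the function $\eta\cos\lambda x$ on $|x|<\pi/2\lambda$, extended by zero, is a stationary subsolution lying below every $U(\cdot,1)$.

The solution started from it increases to a stationary solution with values in $(0,U^*]$. That solution is concave and bounded, hence constant, hence equal to $U^*$. The same argument applies from above to $\beta-\eta\cos\lambda x$. Comparison completes the proof.
\end{proof}

\paragraph{Persistence for all time.}
We can now prove Theorem \ref{slow}. The difficulty in part (b) is that the chain is not monotone, and that influence can travel much farther than $\eps^{-1/2}$ sites in $\eps^{-2}$ steps. This is why Lemma \ref{hydro} allows arbitrary behavior outside $\Lambda$.

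\begin{proof}[Proof of Theorem \ref{slow}]
(a) The solution of (\ref{ode}) is a spatially constant solution of (\ref{pde}), and it stays in $(0,1)$. Apply Lemma \ref{hydro} with $\eta$ arbitrarily small. The bound on $Q$ shows that $w$ converges weakly in probability to $\rho(s)$. This supplies the hypothesis for the next stage of the protocol. By translation invariance it also gives the limit of $\E w_0$, uniformly on bounded intervals, since $\E w_0$ changes by $O(\eps^2)$ per step.

Let $\mu$ be a limit of the laws averaged over a window within one stage. As in Step 3, Lemma \ref{local} applies to $\mu$. The bound on $\sum\|\chi v\|^2$ shows that the wall density under $\mu$ is distributed as $\rho(s)$, with $s$ uniform in the window. Since $\rho(s)>0$, this identifies $\mu$.

(b) Measure time from the last change of parameters. Choose $\delta$ so that $\rho^*$ and the value of $\rho$ at that moment both lie in $(\delta,1-\delta)$. Let block $j$ be the set $|x_i|\le1$ shifted by $j\lfloor2/\sqrt\eps\rfloor$ sites, and let box $j$ be the same shift of $\Lambda$. Call a block \emph{good} if its wall fraction is in $[\delta,1-\delta]$.

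By Lemmas \ref{hydro} and \ref{hair}, there are a time $T$ and an integer $R$, independent of $\eps$, with the following property. Let $q_\eps$ be the largest probability that block $1$ or block $-1$ is not good after $\lfloor T/\eps^2\rfloor$ steps. The maximum is over initial states with block $0$ good and over all behavior outside box $0$. Then $q_\eps\to0$. Indeed, any sequence of such initial states has a weakly convergent subsequence, to which the two lemmas apply.

Call $(j,n)$ \emph{closed} if block $j$ is good at time $n\lfloor T/\eps^2\rfloor$, but one of the blocks $j\pm1$ is not good at time $(n+1)\lfloor T/\eps^2\rfloor$. Within this period let $V_j(t)$ be the largest conditional probability of that failure, given the state of box $j$, over all later behavior outside the box. By dynamic programming, $V_j$ is a supermartingale under the true dynamics.

Given the present state, disjoint boxes are updated independently. So the product of the $V_j$ over disjoint boxes is also a supermartingale. Boxes whose indices differ by at least $R+1$ are disjoint. Conditioning period by period, we get for every finite set $\mathcal A$
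\begin{equation}\label{prod}
\Pr(\text{all sites of }\mathcal A\text{ are closed})\le q_\eps^{|\mathcal A|/(R+1)} .
\end{equation}

We now use the contour argument of oriented percolation \cite{durrett}. In the coordinates $((n+j)/2,(n-j)/2)$, consider the square with opposite corners $(j,n)=(0,0)$ and $(0,2n_0)$. Let $\mathcal C$ be the set reached from the origin by upward and rightward steps out of sites that are not closed. If the origin is good, so is every site of $\mathcal C$.

If $\mathcal C$ misses the far corner, a dual path crosses the square from the lower or right side to the left or upper side, with $\mathcal C$ on its left. Let its length be $L$. It starts below the diagonal and ends above it, so at least $L/2$ of its steps go up or left. Each such step has a closed site on its left, and a site serves at most two steps. There are at most $2L\,3^L$ such paths, because the starting point is within distance $L$ of the diagonal. By (\ref{prod}), the probability of missing the corner is at most
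\[
\sum_{L\ge1}2L\,3^Lq_\eps^{L/(4R+4)}\longrightarrow0,
\]
uniformly in $n_0$. By part (a) the origin is good with probability tending to one. The same is therefore true of block $0$ at all even levels, uniformly in the level.

Given slow times $s_\eps\to\infty$ and a large $T'$, go back to an even level lying between $T'$ and $T'+2T$ before $s_\eps$. Apply Lemmas \ref{hydro} and \ref{hair} from there, and then let $T'\to\infty$. As in (a), the wall density tends to $\rho^*$ and the window average tends to $\nu_{\rho^*}$. Together with (a), this gives uniformity.

Any Ces\`aro limit of the chain at fixed $\eps$ is stationary, and by uniformity it is close to $\nu_{\rho^*}$. Its density of active synapses is thus positive for small $\eps$, so the chain does not freeze.
\end{proof}

\paragraph{Learning and forgetting.}
Theorems \ref{freeze} and \ref{slow} together show that the threshold $a/b=3$, or $\kappa=1/2$, is sharp as $\eps\to0$. Below it, put $\phi=(\alpha+\beta)/4$ in (\ref{eos}) and (\ref{slope}). The relaxation rate of (\ref{ode}) is $-F'(\rho^*)=-4\rho^*\phi\phi'$. Writing $\tau=-1/[\eps^2F'(\rho^*)]$ for the forgetting time in steps, we obtain for $|\kappa|<1/2$
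\begin{equation}\label{exact}
\boxed{\;
\rho^*=\frac{1-4\kappa^2}{2(1-2\kappa^2)},\quad
f_+^*=\frac12+\frac{\kappa}{2(1-2\kappa^2)},\quad
\tau=\frac{4}{(a+b)^2(1-4\kappa^2)(1-2\kappa^2)}\;}
\end{equation}
to leading order in $\eps$. These replace eq.~(\ref{mf}).

The signal of ref.~\cite{mm} shifts $p_+$ and $p_-$ by opposite amounts. For sparse firing it changes $\kappa$ at fixed $a+b$, to leading order. By Theorem \ref{slow} the output is
\begin{equation}\label{out}
f_+(\rho,\kappa)=\frac12+\frac{(\alpha-\beta)\,\phi(\rho)}{2[2\alpha\beta-(\alpha+\beta)\phi(\rho)]},
\end{equation}
with $\rho$ given by (\ref{ode}). For $\kappa>0$ the output is strictly decreasing in $\rho$. (For $\kappa=0$ it equals $1/2$, and the trace is carried by $\rho$ alone.)

The response to a signal therefore has two parts. The output first jumps at fixed $\rho$. The jump takes a time $o(\eps^{-2})$, since the windows in Theorem \ref{slow} may be arbitrarily short. The wall density then drifts on the scale $\eps^{-2}$. When the signal is removed, the output jumps again, and a trace of finite size remains and decays with time constant $\tau$. It outlasts the mean-field estimate by a factor of order $1/\eps$ or more, with no tuning of parameters.

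At fixed $a+b$, the time $\tau$ increases with $|\kappa|$ and diverges as $|\kappa|\to1/2$, where $\tau_{\rm MF}$ is only $8/[3(a+b)]$. Beyond this point the chain freezes. Among default states that remain able to learn, retention is thus optimized as the odds ratio approaches three. At $\alpha=3\beta$ we have $F\simeq-2\beta^2\rho^2$ and $\ell_-\to3/2$ for small $\rho$. The limiting forgetting curve then has the power-law tail
\[
1-f_+\simeq\frac{3}{8\beta^2s}=\frac{3}{8b^2t}.
\]

The two history effects of ref.~\cite{smith} mentioned in the Introduction also follow. Take a default $0<\kappa<\kappa'<1/2$ and train with $\kappa'$. Since $\rho^*$ decreases with the contrast, training brings $\rho$ below $\rho^*(\kappa)$. We then have $f_+(\rho,0)<f_+^*(\kappa)<f_+(\rho,\kappa)$, so some counter-signal $\kappa''\in(0,\kappa)$ returns the output to its baseline. Apply it briefly, so that $\rho$ stays below $\rho^*(\kappa)$.

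If all signals are now removed, the output rebounds to $f_+(\rho,\kappa)>f_+^*(\kappa)$. This is spontaneous recovery. If training is resumed instead, the output jumps to $f_+(\rho,\kappa')$, which exceeds the naive response $f_+(\rho^*(\kappa),\kappa')$. This is savings. A closed equation for $f_+$ alone can give neither effect, because it retains no history once $f_+$ is back at its baseline.

\section*{Discussion}

The aim of ref.~\cite{mm} was to derive fast and slow learning processes from synaptic competition. The chain does this more fully than its mean-field description suggests. Single flips move domain walls and provide the fast process. Simultaneous flips of two neighbors change the number of walls and provide the slow one. No hidden synaptic states \cite{fusi} or additional plasticity rules \cite{lm} are needed.

The number three has a simple reading. A rare weak domain has a geometric length with ratio $b/a$. For small $a$ and $b$ it emits new weak domains at rate $2b^2$ and vanishes at rate $b(a-b)$. These rates balance at $a=3b$. Greater contrast improves memory only up to this point, and beyond it the weak synapses die out.

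Theorem \ref{freeze} holds for all firing probabilities with odds ratio at least three. Theorem \ref{slow} and eq.~(\ref{exact}) take $\eps\to0$ first. They do not locate the phase boundary at finite $\eps$, or describe the critical behavior there. Both theorems concern parallel updates, with the neuronal outcomes drawn independently for each synapse. In continuous time the number of walls is conserved \cite{causer}, and this slow process is absent. The finite-$\eps$ boundary and other network geometries remain open.

In conclusion, competition alone gives the sparsely firing chain a fast response and a much slower forgetting. Its memory is longest at a finite contrast between weak and strong synapses, where their firing odds differ by a factor of three.

\end{document}
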